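\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}^{-1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the signature formula for the index of a gradient vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R25, 32S30}

\begin{abstract}
Ebeling and Gusein-Zade expressed the index of a gradient vector field on
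a real isolated complete intersection singularity through signatures of
bilinear forms on spaces of thimbles. We give a short proof of their
theorem and correct a sign in its statement. The forms are computed by
intersecting thimbles over the upper half plane with their complex
conjugates.
\end{abstract}
\maketitle

\section*{Introduction}

The index of the gradient of a real function with an isolated complex
critical point is, up to sign, the signature of the form $\Var\sigma$ on
the Milnor lattice. Here $\mathrm{Var}$ is the variation operator and
$\sigma$ is the complex conjugation (\cite{GZ}, see also \cite{V}).
Ebeling and Gusein-Zade extended this to functions on isolated complete
intersection singularities \cite[Theorem~3.1]{EG}. Their proof checks that
$\Var$ is invariant under the braid group, writes the monodromy operator
both in terms of $\Var$ and as a product of two conjugations, and compares
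the resulting block triangular matrices in a special basis.

We prove the theorem without the braid group, the Picard--Lefschetz
formula, the monodromy operator or the matrix of $\sigma$. A known
description of $\Var$ by intersection numbers (\cite{P}, \cite{S}), which
we reprove, shows that $\Var\sigma$ intersects one cycle with the conjugate
of another. Thimbles over the upper half plane can meet their conjugates
only at real critical points, and this determines the signature.

The formula printed in \cite{EG} lacks a factor $(-1)^{n+i}$ and is false
without it. We prove the corrected formula, which is the one the argument
of \cite{EG} leads to, under the same hypotheses; see Remark~\ref{sign}.

\section{Basic notions}\label{sec1}

Let $f_1,\dots,f_{p+1}:(\CC^{n+p},0)\to(\CC,0)$ be real analytic germs,
$n\ge1$. As in \cite{EG}, suppose that for $0\le i\le p$ the equations
$f_1=\dots=f_{p-i+1}=0$ define an isolated complete intersection
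singularity $V^{(i)}$ of dimension $n+i-1$. Put $V'=V^{(1)}$ (for $p=0$
this is $\CC^n$) and $g=f_{p+1}$. The function $g$ has no critical points
on $V'\setminus\{0\}$. We write $\sigma$ for the complex conjugation and
$Z_\RR$ for $Z\cap\RR^{n+p}$, and we assume $V'_\RR\ne\{0\}$.

Take a small closed ball $B_\delta$ about the origin, numbers
$0<\eps_1\ll\dots\ll\eps_{p+1}\ll\delta$ and signs
$s=(s_1,\dots,s_{p+1})$. Put $t_j=s_j\eps_j$ and
$$
V_t^{(i)}=\{x\in B_\delta: f_j(x)=t_j\ \text{for}\ 1\le j\le p-i+1\},
\qquad 0\le i\le p+1 .
$$
Thus $V_t^{(p+1)}=B_\delta$, and the other $V^{(i)}_t$ are Milnor fibres.

\begin{definition}[\cite{EG}]\label{index}
On the collar $C=V'_\RR\cap\{\delta/2\le\|x\|\le\delta\}$ take a vector
field with isolated zeros which is radial (directed away from the origin)
on the inner boundary and equals $\grad g$ on the outer boundary. The
\emph{index} $\ind_0\grad g$ is $1$ plus the sum of the indices of its
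zeros.
\end{definition}

\begin{proposition}[cf.\ {\cite[Proposition 1.5]{EG}}]\label{PH}
If $\tilde g$ is a Morse function on $M=(V'_t)_\RR$ which is $C^1$-close
to $g$, then
$$
\ind_0\grad g=\sum_Q\ind_Q\grad\tilde g+1-\chi(M),
$$
where $Q$ runs through the critical points of $\tilde g$.
\end{proposition}

\begin{proof}
A small isotopy takes $C$ to $M\cap\{\|x\|\ge\delta/2\}$. Carry the field
of Definition~\ref{index} along and extend it, with isolated zeros, to the
rest of $M$. By the Poincar\'e--Hopf theorem the new zeros have total index
$\chi(M)$. So the whole field has total index $\ind_0\grad g-1+\chi(M)$.
On $\partial M$ it is close to the non-vanishing field $\grad\tilde g$,
which therefore has the same total index.
\end{proof}

\section{On intersections of thimbles}\label{sec2}

Fix $i$ with $0\le i\le p$, let $D\subset\CC$ be the closed unit disc, and
put
$$
m=n+i,\qquad \eta_m=(-1)^{m(m+1)/2},\qquad Y=V_t^{(i+1)},
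$$
$$
\varphi=f_{p-i+1}/t_{p-i+1}:Y\to\CC,\qquad X=\varphi^{-1}(D),\qquad
F=\varphi^{-1}(1)=V_t^{(i)} .
$$
We use the following standard facts about Milnor fibrations
(\cite{M}, \cite{L}, \cite{AGV}).

(a) The critical points of $\varphi$ are finite in number and lie in the
interior of $X$, and $\varphi:X\cap\partial Y\to D$ is a submersion.

(b) There is a deformation retraction of $Y$ onto $X$ commuting with
$\sigma$. It is given by Milnor's vector field on $\{|\varphi|\ge1\}$,
which decreases $|\varphi|$ and points inwards along $\partial Y$. Both
properties survive averaging over $\sigma$.

(c) A small real perturbation of $\varphi$ moves $X$ and the fibres over
$\partial D$ by an isotopy of $Y$ commuting with $\sigma$.

By (b), the \emph{space of thimbles} $\hat H^{(i)}=H_m(Y,F)$ equals
$H_m(X,F)$. For $\alpha,\beta\in\hat H^{(i)}$, let
$\langle\alpha,\beta\rangle$ be the intersection number of $\partial\alpha$
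and $\partial\beta$ in $F$.

By (c), we may assume from now on that the critical points of $\varphi$ are
non-degenerate and have distinct values $z_1,\dots,z_\nu$. To arrange this,
first add a small generic real linear function. (The linear functions which
leave a degenerate critical point lie in countably many complex
submanifolds of positive codimension, so the real ones among them have
measure zero.) Then separate the values by adding a small real polynomial
whose differential vanishes at the critical points.

Join the points $z_j$ to $1$ by simple paths $u_j$ which meet each other
and $\partial D$ only at $1$. Number them clockwise around $1$, so that
$u_1$ arrives next to the lower half of $\partial D$ and $u_\nu$ next to
the upper half. The vanishing spheres over $u_j$ sweep out an $m$-disc
$\Delta_j$, the \emph{thimble}. With any orientations, the thimbles form a
basis of $\hat H^{(i)}$, called \emph{distinguished} (\cite{AGV},
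\cite{Eb}).

\begin{definition}[\cite{EG}]\label{var}
The operator $\Var_i:\hat H^{(i)}\to(\hat H^{(i)})^*$ is given by
$$
(\Var_i\Delta_j,\Delta_k)=
\begin{cases}
0, & j<k,\\
\eta_m, & j=k,\\
-\langle\Delta_j,\Delta_k\rangle, & j>k .
\end{cases}
$$
\end{definition}

Let $A_+$ and $A_-$ be the preimages under $\varphi$ of the open upper and
lower halves of $\partial D$. They are disjoint subsets of the boundary of
the oriented $2m$-manifold $X$, so there is an intersection number
$$
\circ:H_m(X,A_+)\times H_m(X,A_-)\to\ZZ .
$$
Since $\varphi$ is a fibration near $\partial D$, the boundary of a class
$\alpha\in H_m(X,F)$ can be pushed a little into $A_+$ or into $A_-$.
Denote the resulting classes by $\alpha^\pm\in H_m(X,A_\pm)$.

We need one local computation. Near a critical point write
$\varphi=z+w_1^2+\dots+w_m^2$. For $a\in\CC$, $|a|=1$, let $T_a=a\RR^m$,
oriented by $(ae_1,\dots,ae_m)$. The thimble over a path which starts along
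the ray $z+a^2\RR_{\ge0}$ coincides with $\pm T_a$ near this point. One has
\begin{equation}\label{local}
T_a\circ T_b=\eta_m\qquad\text{if}\quad\im(a/b)>0 .
\end{equation}
Indeed, sorting $(ae_1,\dots,ae_m,be_1,\dots,be_m)$ into pairs
$(ae_l,be_l)$ gives the sign $(-1)^{m(m-1)/2}$, and each of the $m$ pairs
is negatively oriented.

\begin{proposition}[cf.\ {\cite[\S1]{S}}]\label{pairing}
$(\Var_i\alpha,\beta)=\beta^+\circ\alpha^-$. In particular, $\Var_i$ is the
same for all distinguished bases.
\end{proposition}

\begin{proof}
Represent $\Delta_k^+$ by the thimble over the following path $u_k^+$. It
leaves $z_k$ at a small angle to the left of $u_k$, runs alongside $u_k$,
and then follows a small circle about $1$ clockwise up to $\partial D$.
Since $F\cup A_-$ is disjoint from $A_+$, we may use $\Delta_j$ itself in
place of $\Delta_j^-$.

If $j<k$, the paths $u_k^+$ and $u_j$ are disjoint, and
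$\Delta_k^+\circ\Delta_j=0$. If $j=k$, they meet only at $z_k$, and
(\ref{local}) gives $\eta_m$. If $j>k$, then $u_k^+$ crosses $u_j$ once,
near $1$, and their tangent vectors $(\tau_k,\tau_j)$ form a negative frame
there. Over a neighbourhood of $1$ the fibration is trivial, and each
thimble is the product of its path and its boundary sphere. Moving $\tau_j$
past the $m-1$ tangent vectors of $\partial\Delta_k$, we get
$$
\Delta_k^+\circ\Delta_j=-(-1)^{m-1}\langle\Delta_k,\Delta_j\rangle
=-\langle\Delta_j,\Delta_k\rangle .
$$
These are the three values in Definition~\ref{var}.
\end{proof}

\section{The signature formula for the index}\label{sec3}

Let $\sigma_s^{(i)}$ be the involution of $\hat H^{(i)}$ induced by
$\sigma$. We regard $\Var_i\sigma_s^{(i)}$ as the bilinear form
$(\alpha,\beta)\mapsto(\Var_i\sigma_s^{(i)}\alpha,\beta)$.

\begin{theorem}\label{main}
Each form $\Var_i\sigma_s^{(i)}$, $0\le i\le p$, is symmetric and
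non-degenerate, and
\begin{equation}\label{formula}
\begin{split}
\ind_0\grad g={}&s_{p+1}^n(-1)^{\frac{n(n+1)}2}\sgn\Var_0\sigma_s^{(0)}\\
&+\sum_{i=1}^p(-1)^{n+i}(-1)^{\frac{(n+i)(n+i+1)}2}
\sgn\Var_i\sigma_s^{(i)} .
\end{split}
\end{equation}
\end{theorem}

\begin{corollary}
All choices of the signs $s$ give the same value of the right-hand side of
{\rm(\ref{formula})}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $i$, take $\varphi$ as in Section~\ref{sec2} and put
$N_i=\sum_Q(-1)^{\lambda(Q)}$, where $Q$ runs through the real critical
points of $\varphi$ and $\lambda(Q)$ is the Morse index. The function
$-\varphi:X_\RR\to[-1,1]$ takes the value $-1$ exactly on $F_\RR$, and by
(a) it is a submersion on $X_\RR\cap\partial Y$. Hence, up to homotopy,
$Y_\RR\simeq X_\RR$ is obtained from $F_\RR$ by attaching a cell of
dimension $n+i-\lambda(Q)$ for each $Q$. Therefore
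$$
\chi\bigl((V_t^{(i+1)})_\RR\bigr)-\chi\bigl((V_t^{(i)})_\RR\bigr)
=(-1)^{n+i}N_i .
$$
The left-hand sides for $i=1,\dots,p$ add up to $1-\chi((V'_t)_\RR)$. For
$i=0$, the function $\tilde g=t_{p+1}\varphi$ is close to $g$, and its
gradient has total index $s_{p+1}^nN_0$. Proposition~\ref{PH} gives
$$
\ind_0\grad g=s_{p+1}^nN_0+\sum_{i=1}^p(-1)^{n+i}N_i .
$$
It remains to prove the next theorem (cf.\ \cite[Theorem~3.3]{EG}).
\end{proof}

\begin{theorem}\label{signature}
The form $B=\Var_i\sigma_s^{(i)}$ is symmetric and non-degenerate, and
$\sgn B=\eta_mN_i$.
\end{theorem}

\begin{proof}
The form is non-degenerate because $\sigma$ is an involution and the matrix
of $\Var_i$ is triangular with diagonal entries $\pm1$. The conjugation
exchanges $A_+$ and $A_-$, so $(\sigma\alpha)^-=\sigma(\alpha^+)$, and
Proposition~\ref{pairing} gives
\begin{equation}\label{key}
B(\alpha,\beta)=\beta^+\circ\sigma(\alpha^+).
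\end{equation}
Applying $\sigma$ to both cycles multiplies this number by $(-1)^m$, and so
does exchanging them. Hence $B$ is symmetric.

The critical values are distinct and are permuted by conjugation. So the
real ones, say $r$ in number, are the values at the real critical points,
and each open half plane contains the same number $c$ of the others.
Choose the paths from the values with $\im z_j\ge0$ inside the open upper
half of $D$, except for their ends, leaving the real axis transversally if
$z_j$ is real. Take the remaining paths in the lower half.

Let $\im z_j\ge0$ and $\im z_k\ge0$. Apart from their centres, the thimble
$\Delta_k^+$ lies over the open upper half plane and $\sigma(\Delta_j^+)$
over the open lower one. By (\ref{key}),
\begin{equation}\label{zero}
B(\Delta_j,\Delta_k)=0\qquad\text{unless $j=k$ and $z_j$ is real.}
\end{equation}
If $z_j$ is real, take real Morse coordinates at the critical point and
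multiply by $\sqrt{-1}$ the $\lambda$ coordinates which enter with negative
squares. Then $\varphi=z_j+\sum w_l^2$, and $\sigma$ is $w\mapsto\bar w$
followed by $\lambda$ changes of sign. Thus
$\sigma T_a=(-1)^\lambda T_{\bar a}$. Near this point $\Delta_j^+=\pm T_a$
with $\im(a/\bar a)=\im a^2>0$, so (\ref{local}) gives
$$
B(\Delta_j,\Delta_j)=T_a\circ\sigma T_a=(-1)^\lambda\eta_m .
$$

On the span $R\subset\hat H^{(i)}\otimes\RR$ of the $r$ thimbles with real
$z_j$, the form $B$ is therefore diagonal and non-degenerate, with
signature $\eta_mN_i$. The orthogonal complement $R^\perp$ is
non-degenerate of dimension $2c$. By (\ref{zero}), the $c$ thimbles with
$\im z_j>0$ span a totally isotropic subspace of $R^\perp$. So $R^\perp$
has signature zero.
\end{proof}

\begin{remark}\label{sign}
The factor $(-1)^{n+i}$ of (\ref{formula}) is absent from
\cite[(3.1)]{EG}; we refer to the arXiv text. It does arise in the proof
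given there, as the product of $(-s_{p-i+1})^{n+i}$ and
$s_{p-i+1}^{n+i}$. To see that it is needed, take $n=2$, $p=1$,
$f_1=x_1^2+x_2^2-x_3^2$, $g=x_3$ and $s_1=1$. The collar $C$ consists of
two annuli. The gradient is radial on one and opposite to radial on the
other, where it can be rotated into the radial field without zeros. So
$\ind_0\grad g=1$. The function $g$ has no real critical points on $V'_t$,
so $\sgn\Var_0\sigma_s^{(0)}=0$. The group $\hat H^{(1)}$ is generated by a
ball in $\RR^2\times\sqrt{-1}\,\RR$, whose orientation $\sigma$ reverses.
As $\eta_3=1$, we get $\sgn\Var_1\sigma_s^{(1)}=-1$. Thus (\ref{formula})
gives $1$, while the printed formula gives $-1$.
\end{remark}

\begin{remark}
The reduction of Theorem~\ref{main} to Theorem~\ref{signature} by Euler
characteristics follows \cite{EG}, as does the use of a real morsification.
The pairing in Proposition~\ref{pairing} is, up to conventions, Pham's
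pairing of thimbles going in opposite directions \cite{P}. Seidel
\cite[\S1]{S} calls it the variation pairing and records its triangular
matrix, and Varolgunes \cite[\S2]{Va} points out that it explains the
independence of the basis. It supplies the topological definition asked for
in \cite[Remark~2.3]{EG}. Twisting an intersection form by the complex
conjugation goes back to Arnold's work on real plane curves \cite{A}. The
contribution of this note is the proof of Theorem~\ref{signature} through
(\ref{key}) and (\ref{zero}), which we have not found in the literature.
\end{remark}

\end{document}
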